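# Exact almost sure envelopes for the frontier of branching Brownian motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Roberts, following Hu and Shi, determined the almost sure lower and upper limits of the maximum $M_t$ of branching Brownian motion up to $o(\log t)$. We give necessary and sufficient tests for both envelopes along an arbitrary closed set of times. In particular, almost surely,
$$\liminf_{t\to\infty}\Big(M_t-\sqrt2\,t+\tfrac{3}{2\sqrt2}\log t+\tfrac1{\sqrt2}\log\log t\Big)=\tfrac1{\sqrt2}\log (C_*Z),$$
where $Z$ is the limit of the derivative martingale and $C_*$ is the Lalley–Sellke constant. At the next order, the lower envelope in continuous time differs from the one along the integers. We also find the limit law of the largest lag of the frontier up to a given time.

## 1. Introduction

Consider binary branching Brownian motion (BBM) with branching rate 1, started from one particle at 0. Let $\mathcal N_t$ be the set of particles at time $t$, $X_u(t)$ their positions, $M_t=\max_uX_u(t)$, and $(\mathcal F_t)$ the natural filtration. Put
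$$\beta=\sqrt2,\qquad m_t=\beta t-\tfrac3{2\beta}\log t,\qquad Y_u(t)=\beta t-X_u(t),$$
$$W_t=\sum_{u\in\mathcal N_t}e^{-\beta Y_u(t)},\qquad Z_t=\sum_{u\in\mathcal N_t}Y_u(t)e^{-\beta Y_u(t)}.$$
By Bramson [4] and Lalley and Sellke [12], $Z_t\to Z\in(0,\infty)$ almost surely, and there is a constant $C_*>0$ such that
$$\mathbb P(M_t\le m_t+y)\to\mathbb E\exp(-C_*Ze^{-\beta y}),\qquad y\in\mathbb R.\tag{1.1}$$

### Previous results

Roberts [17, Theorem 2] proved the BBM version of a theorem of Hu and Shi [11]: almost surely,
$$\liminf_{t\to\infty}\frac{M_t-\beta t}{\log t}=-\frac3{2\beta},\qquad\limsup_{t\to\infty}\frac{M_t-\beta t}{\log t}=-\frac1{2\beta}.\tag{1.2}$$
The best refinements we know of are due to Hu. They concern branching random walks, and so apply to BBM at integer times.

* **Upper envelope.** Building on Aïdékon and Shi [1], Hu [9] proved that, for $f\uparrow\infty$, the event $\{M_n>\beta n-\frac1{2\beta}\log n+\frac1\beta f(n)\text{ infinitely often}\}$ has probability 0 or 1 according as $\int^\infty t^{-1}e^{-f(t)}dt$ converges or diverges.
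* **Lower envelope.** The revised arXiv version of Hu [10] gives
$$\liminf_{n\to\infty}\frac{M_n-m_n}{\log\log n}=-\frac1\beta\quad\text{a.s.}\tag{1.3}$$
The journal version has $\log\log\log n$ in the denominator, and the revised version keeps that normalisation only along geometric sequences. We use neither statement. Our results agree with the revised one.

Thus the lower envelope was known up to an error $o(\log\log n)$. Related work on time averages and decorrelation of $M_t-m_t$ is in Arguin, Bovier and Kistler [2] and Flath [5].

### New results

For $t\ge1$ define
$$\mathcal E_t=C_*Z\,e^{-\beta(M_t-m_t)},\qquad\text{so that}\qquad M_t=m_t+\tfrac1\beta\log(C_*Z)-\tfrac1\beta\log\mathcal E_t .$$
The frontier lags when $\mathcal E_t$ is large and leads when it is small. Let $A\subset[1,\infty)$ be a deterministic, closed, unbounded set. "I.o. along $A$" means "for an unbounded set of $t\in A$".

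**Theorem 1 (lower envelope).** *Let $\lambda:[1,\infty)\to[2,\infty)$ be nondecreasing. Put $t_1=\min A$ and $t_{i+1}=\min\{t\in A:t\ge t_i+\lambda(t_i)^{-2}\}$. Then*
$$\mathbb P\big(\mathcal E_t>\lambda(t)\text{ i.o. along }A\big)=\begin{cases}0&\text{if }\sum_ie^{-\lambda(t_i)}<\infty,\\1&\text{otherwise.}\end{cases}$$
*For $A=[1,\infty)$, the series converges if and only if*
$$\int_1^\infty\lambda(t)^2e^{-\lambda(t)}\,dt<\infty.$$

Taking $\lambda(t)=\log t+a\log\log t$ for large $t$ gives, almost surely,
$$\limsup_{t\to\infty}\frac{\mathcal E_t-\log t}{\log\log t}=3,\qquad\limsup_{n\to\infty,\ n\in\mathbb N}\frac{\mathcal E_n-\log n}{\log\log n}=1.$$
In particular, along the reals and along the integers,
$$\liminf_{t\to\infty}\Big(M_t-m_t+\tfrac1\beta\log\log t\Big)=\tfrac1\beta\log(C_*Z)\quad\text{a.s.}\tag{1.4}$$
This already reduces the error in (1.3) to $o(1)$. It also shows that an exact test must involve $Z$.

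**Theorem 2 (upper envelope).** *Let $\gamma:[1,\infty)\to(0,1]$ be nonincreasing. Put $t_1=\min A$ and $t_{i+1}=\min\{t\in A:t\ge t_i+1\}$. Then*
$$\mathbb P\big(\mathcal E_t<\gamma(t)\text{ i.o. along }A\big)=\begin{cases}0&\text{if }\sum_i\gamma(t_i)<\infty,\\1&\text{otherwise.}\end{cases}$$
*If the points of $A$ are at least 1 apart, $\gamma$ need not be monotone.*

For $A=\mathbb N$ and monotone $\gamma$ this is essentially Hu's test. The extension to arbitrary $A$, and to non-monotone $\gamma$, is new. With $d(A)=\inf\{d>0:\sum_it_i^{-d}<\infty\}\in[0,1]$, it gives
$$\limsup_{t\to\infty,\ t\in A}\frac{M_t-\beta t}{\log t}=-\frac3{2\beta}+\frac{d(A)}\beta\quad\text{a.s.},$$
which interpolates between the two constants in (1.2).

For the last result, start independent standard Brownian motions, without branching, from a Poisson process of intensity $\beta$ on $(-\infty,0)$. Let $\theta(\delta)$ be the probability that $(0,\infty)$ is occupied at every one of the times $\delta,2\delta,3\delta,\dots$

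**Theorem 3 (the largest lag).** *The limit $H=\lim_{\delta\downarrow0}\theta(\delta)/\delta$ exists and lies in $(0,\infty)$. For every $y\in\mathbb R$,*
$$\lim_{S\to\infty}\mathbb P\Big(\max_{1\le t\le S}\mathcal E_t-\log S-2\log\log S\le y\Big)=\exp(-He^{-y}).$$
*The convergence in law holds jointly with $Z$, and the limit is independent of $Z$.*

### Method

As in [12, 2], we condition on an early time, which splits the population into independent families. The variable $\mathcal E_t$ is large only if every family lags. Such events have polynomially small conditional probability, so we need one-time and two-time tail estimates with quantitative errors. Both come from comparing the Fisher–KPP equation with the heat equation on a half-line, in the spirit of [7]. On short time scales we follow only the leading particle of each family. This produces the time scale $\lambda^{-2}$ in Theorem 1.

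## 2. Preliminary estimates

Throughout, $B$ is a standard Brownian motion, and $c,C$ are positive constants that may change from line to line. Besides (1.1), we use the following known facts about BBM.

**(K1)** The many-to-one formula:
$$\mathbb E\sum_{u\in\mathcal N_t}e^{-\beta Y_u(t)}\Phi(Y_u(r),r\le t)=\mathbb E\,\Phi(B_r,r\le t).$$
We also use the many-to-two formula, which sums over ordered pairs of particles according to their splitting time $r$, with weight $2\,dr$. See [8].

**(K2)** Almost surely, $\min_uY_u(t)\to\infty$ and $\max_uY_u(t)/t\to2\beta<3$. This follows from (1.2) and symmetry.

**(K3)** For $t\ge1$ and $0\le y\le\sqrt t$, we have $\mathbb P(M_t>m_t+y)\le C(y+2)^4e^{-\beta y}$. See [17, Proposition 11], and also [3].

**(K4)** (McKean [13].) For measurable $\phi:\mathbb R\to[0,1]$, the function $U(t,z)=1-\mathbb E\prod_{u\in\mathcal N_t}(1-\phi(z+Y_u(t)))$ is, for $t>0$, a classical solution of $U_t=\frac12U_{zz}+\beta U_z+U-U^2$. Equivalently,
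$$(\partial_t-\tfrac12\partial_z^2)(e^{\beta z}U)=-e^{\beta z}U^2.$$

For Brownian motion started at $z>0$, let $\chi_t(z)$ be the density of the hitting time of 0, and let $\kappa_t(z,y)$ be the transition density with killing at 0. We recall that
$$\chi_t(z)=\frac{ze^{-z^2/2t}}{\sqrt{2\pi}\,t^{3/2}},\qquad e^{-(z^2+y^2)/2t}\le\frac{\sqrt{2\pi}\,t^{3/2}}{2zy}\kappa_t(z,y)\le1,\qquad\int_0^\infty\kappa_t(z,y)\,dt=2\min(z,y).\tag{2.1}$$

### 2.1. The martingales

**Lemma 4.** *Almost surely, for all large $s\in\{2^k:k\in\mathbb N\}$, we have $W_s\le s^{-1/3}$ and $|Z_s-Z|\le s^{-1/8}$.*

*Proof.* By (K1), for $a>0$,
$$\mathbb E\big[W_s;\ \inf_{t,u}Y_u(t)>-a\big]\le\mathbb P\big(\min_{[0,s]}B>-a\big)\le as^{-1/2}.$$
The infimum is almost surely finite by (K2). Markov's inequality and Borel–Cantelli give the first claim.

Now start one particle at $Y=y>0$, and kill particles when $Y$ hits 0. By (K1), the sum of $Ye^{-\beta Y}$ over the survivors is a martingale. Its second moment at time $t$ is
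$$e^{-\beta y}\int_0^\infty\Big(\kappa_t(y,z)+2\int_0^t\kappa_r(y,z)\,dr\Big)z^2e^{-\beta z}\,dz\le Ce^{-\beta y}.$$
For $r\ge s$, let $Z_r^{(s)}$ be the sum defining $Z_r$, restricted to particles with $Y>0$ throughout $[s,r]$. The bound above gives $\mathbb E[(Z^{(s)}_\infty-Z_s^{(s)})^2\mid\mathcal F_s]\le CW_s$. Hence
$$\mathbb P\big(|Z_\infty^{(s)}-Z_s^{(s)}|>s^{-1/8},\ W_s\le s^{-1/3}\big)\le Cs^{-1/12},$$
which is summable over powers of two. By (K2), once $s$ is large we have $Z_r^{(s)}=Z_r$ for all $r\ge s$. ∎

For large $T$, we use the following notation in the rest of the paper:
$$L=\log T,\qquad s=s(T)=\text{the largest power of two not exceeding }T^{1/4},\qquad\mathbb P_s=\mathbb P(\,\cdot\mid\mathcal F_s),$$
$$G_T=\big\{0<Y_u(s)\le3s\ \ \forall u\in\mathcal N_s,\quad W_s\le s^{-1/3},\quad L^{-1}\le Z_s\le L\big\}.$$
By (K2) and Lemma 4, almost surely,
$$G_T\text{ holds for all large }T,\qquad Z_s/Z=1+o(1/L).\tag{2.2}$$
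On $G_T$ we have $e^{-\beta Y_u(s)}\le s^{-1/3}$. Since $ye^{-\beta y}$ decreases for $y\ge1/\beta$, it follows that
$$\max_uY_u(s)e^{-\beta Y_u(s)}\le Ls^{-1/3}.\tag{2.3}$$

### 2.2. One-time and two-time tails

Let $R_t=M_t-\beta t$, $p(t,z)=\mathbb P(R_t>z)$ and $\ell(t)=\log(e+t)$. Sharper one-time estimates than part (a) below are known [14, 6]. We include a short proof because it also gives part (b).

**Lemma 5.** *Let $t\ge1$.*

*(a) Uniformly in $z\le t^{1/3}$,*
$$p(t,z)=t^{-3/2}e^{-\beta z}\big(C_*z_++O(\ell(t)^4)\big).$$

*(b) For $h,a\ge0$ and $z\in\mathbb R$,*
$$\mathbb P(R_t>z,\ R_{t+h}>z-a)\le C(t+h)^{-3/2}e^{\beta(a-z)}\big(z_+(1+h)^{-1/3}+\ell(t+h)^4\big).$$

*Proof.* Put $\psi(r)=(1+r)^{-3/2}\ell(r)^4$. By (K1), $p(r,z)\le e^{-\beta z}$. We claim that
$$p(r,z)\le C\psi(r)(1+z_+)^4e^{-\beta z}\qquad(r\ge0,\ z\in\mathbb R).\tag{2.4}$$
This is clear for $r\le1$. For $r\ge1$, put $y=z+\frac3{2\beta}\log r$. If $y\le0$, use $p\le1\le e^{-\beta y}$. If $0\le y\le\sqrt r$, use (K3). If $y>\sqrt r$, use $p\le r^{3/2}e^{-\beta y}\le y^3e^{-\beta y}$. This proves (2.4), and (2.4) gives both parts of the lemma for $z\le0$. From now on $z>0$.

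*A linear estimate.* Suppose that $f$ is bounded on $(0,t]\times[0,\infty)$ and solves $f_r=\frac12f_{yy}+F$ there. Suppose also that $f(r,\cdot)\to0$ locally uniformly on $(0,\infty)$ as $r\downarrow0$, and that for a bounded function $\omega$,
$$|f(r,0)|\le\omega(r),\qquad|F(r,y)|\le\omega(r)e^{-y}.$$
Itô's formula for $f(t-r,B_r)$, stopped when $B$ hits 0, gives
$$f(t,z)=\int_0^t\Gamma(r)\,dr,\qquad\Gamma(r)=\chi_{t-r}(z)f(r,0)+\int_0^\infty\kappa_{t-r}(z,y)F(r,y)\,dy.$$
By (2.1), for every interval $I\subset[0,t]$,
$$\int_I|\Gamma|\le3\sup_I\omega.\tag{2.5}$$
For $r\le t/2$, (2.1) also gives
$$|\Gamma(r)|\le Czt^{-3/2}\omega(r),\tag{2.6}$$
$$\Gamma(r)=\frac z{\sqrt{2\pi}\,t^{3/2}}\Big(f(r,0)+2\int_0^\infty yF(r,y)\,dy+O\Big(\omega(r)\frac{1+r+z^2}t\Big)\Big).\tag{2.7}$$

*Part (a).* Take $f(r,y)=e^{\beta y}p(r,y)$. By (K4), $F=-e^{\beta y}p^2$, so $|F|\le p$. By (2.4) we may take $\omega=C\psi$. Use (2.5) on $[t/2,t]$ and (2.7) on $[0,t/2]$. We have $z^3\le t$ and
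$$\int_{t/2}^\infty\psi+\frac1t\int_0^{t/2}(1+r)\psi(r)\,dr\le Ct^{-1/2}\ell(t)^4.$$
This yields (a), with $C_*$ replaced by
$$c_0=\frac1{\sqrt{2\pi}}\int_0^\infty\Big(p(r,0)-2\int_0^\infty ye^{\beta y}p(r,y)^2\,dy\Big)dr.$$

To identify $c_0$, fix $y$ and put $b=y-\frac3{2\beta}\log T$. Then $\mathbb P_s(M_T\le m_T+y)=\prod_{u\in\mathcal N_s}(1-p_u)$, where on $G_T$
$$p_u=p(T-s,b+Y_u(s))=e^{-\beta y}e^{-\beta Y_u(s)}\big(c_0Y_u(s)+O(L^4)\big).$$
By (2.2) and (2.3), almost surely $\max_up_u\to0$ and $\sum_up_u\to c_0Ze^{-\beta y}$. Taking expectations and comparing with (1.1) gives $c_0=C_*$.

*Part (b).* Put
$$q(r,y)=p(r+h,y-a),\qquad U(r,y)=\mathbb P(R_r>y\text{ or }R_{r+h}>y-a).$$
Both functions are of the form in (K4). For $U$, take $\phi=\max(\mathbf 1_{(-\infty,0)},q(0,\cdot))$. The probability in (b) equals $(p+q-U)(t,z)$.

Take $f=e^{\beta y}(p+q-U)$, so that $0\le f\le e^{\beta y}\min(p,q)$. Since $\max(p,q)\le U\le p+q$,
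$$|F|=e^{\beta y}|U^2-p^2-q^2|\le2e^{\beta y}pq\le2q.$$
By (2.4) we may take $\omega(r)=Ce^{\beta a}\psi(r+h)$. If $h>t$, use (2.5) on $[0,t]$. If $h\le t$, use (2.5) on $[t/2,t]$ and (2.6) on $[0,t/2]$, together with $\int_h^\infty\psi\le C(1+h)^{-1/3}$. ∎

## 3. Independent families

From now on, all estimates under $\mathbb P_s$ are made on $G_T$, for large $T$, and at times in $[T,2T^2]$. Error terms are deterministic and uniform over the stated ranges, and $o(1)$ refers to $T\to\infty$.

The *family* of $u\in\mathcal N_s$ consists of its descendants $v\succeq u$. Families are independent under $\mathbb P_s$. Define
$$\xi_u(t)=C_*Z_s\,t^{-3/2}\exp\Big(\beta\min_{v\in\mathcal N_t,\ v\succeq u}Y_v(t)\Big),\qquad\xi(t)=\min_u\xi_u(t)=\frac{Z_s}Z\,\mathcal E_t.$$
For a property $Q$ of a single family, put
$$\nu(Q)=\sum_{u\in\mathcal N_s}\mathbb P_s(\text{the family of }u\text{ has property }Q).$$
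Inside $\nu$, we write $\zeta$ for the process $\xi_u$ of the family concerned.

For $x>0$, define $b=b(t,x)$ by
$$C_*Z_s\,t^{-3/2}e^{-\beta b}=x.$$
Then $\xi_u(t)<x$ exactly when some descendant $v$ of $u$ has $Y_v(t)<-b$. This has probability $p(t-s,b+Y_u(s))$.

**Lemma 6.** *Let $\epsilon=T^{-1/13}$. For $x\ge T^{-5}$,*
$$\max_u\mathbb P_s(\xi_u(t)<x)\le\epsilon x,\qquad\nu(\zeta(t)<x)\le2x.$$
*For all $x\ge0$, we have $|\nu(\zeta(t)<x)-x|\le\epsilon(1+x^2)$.*

*Proof.* If $T^{-5}\le x\le T$, then $|b|\le CL$ and $b+Y_u(s)\le(t-s)^{1/3}$. Lemma 5(a) gives
$$\mathbb P_s(\xi_u(t)<x)=\frac x{Z_s}e^{-\beta Y_u(s)}\big(Y_u(s)+O(L^4)\big).$$
Here the factor $(t/(t-s))^{3/2}$ is absorbed in the error, because $sY_u(s)/T=O(1)$. If $x>T$, then $b<0$, and the same formula holds as an upper bound.

The right-hand sides sum to $x(1+O(L^5s^{-1/3}))$, and $L^5s^{-1/3}=o(\epsilon)$. With (2.3), this proves the first two bounds, and the third for $T^{-5}\le x\le T$. For $x>T$ the third bound follows from the second. For $x<T^{-5}$ it follows by monotonicity. ∎

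By independence of the families,
$$\mathbb P_s(\text{no family has property }Q)\le e^{-\nu(Q)}.\tag{3.1}$$
Suppose that $Q$ is a union of boundedly many properties $\{\zeta(t_j)<x_j\}$ with $x_j\le10L$. By Lemma 6, the squares of the individual probabilities sum to $O(\epsilon L^2)$. So in this case
$$\mathbb P_s(\text{no family has property }Q)=(1+o(1))e^{-\nu(Q)}.\tag{3.2}$$

**Following the leader.** Fix $t$. In each family, tag the rightmost particle at time $t$, and follow its first child at every later branching. The displacement $(B_h)_{h\ge0}$ of the tagged particle is a Brownian motion independent of $\mathcal F_t$. With $V_h=e^{\beta B_h-2h}$, we have
$$\zeta(t+h)\le\zeta(t)/V_h,\qquad\mathbb EV_h=e^{-h},\qquad\mathbb EV_h^2=1.\tag{3.3}$$
By independence and Lemma 6, every nonnegative functional $\Phi$ of $B$ satisfies
$$|\nu(\zeta(t)<\Phi)-\mathbb E\Phi|\le\epsilon(1+\mathbb E\Phi^2).\tag{3.4}$$

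**Lemma 7.** *There is a function $\rho:(0,\infty)\to[0,1]$ with*
$$\rho(h)\le1-c\min(\sqrt h,1),\qquad\rho(h)\le Ch^{-1/3},$$
*such that, for $1\le x\le10L$,*
$$\nu\big(\zeta(t)<x,\ \zeta(t+h)<x\big)\le\rho(h)x+o(1).$$

*Proof.* Each of the two properties has $\nu$-measure $x+o(1)$. By (3.3), their union contains $\{\zeta(t)<x\max(1,V_h)\}$. So by (3.4), their intersection has measure at most
$$x\big(1-\mathbb E(V_h-1)_+\big)+o(1).$$

Next, $b(t+h,x)=b(t,x)-a$, where $e^{\beta a}=((t+h)/t)^{3/2}$. Apply Lemma 5(b) at time $t-s$ with $z=b(t,x)+Y_u(s)$. The intersection has measure at most
$$\frac{Cx}{Z_s}\sum_ue^{-\beta Y_u(s)}\big(Y_u(s)(1+h)^{-1/3}+L^4\big)\le C_1xh^{-1/3}+o(1).$$

Set $\rho(h)=\min\{1-\mathbb E(V_h-1)_+,\ C_1h^{-1/3}\}$. The function $\mathbb E(V_h-1)_+$ is positive and continuous for $h>0$, and is asymptotic to $\beta\sqrt h\,\mathbb E(B_1)_+$ as $h\downarrow0$. Also $C_1h^{-1/3}\le1/2$ for large $h$. Both bounds on $\rho$ follow. ∎

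**Lemma 8.** *Let $1\le x\le x'\le10L$. Then:*

*(a) $\mathbb P_s(\xi(t)\ge x)=(1+o(1))e^{-x}$.*

*(b) For $h>0$, $\ \mathbb P_s(\xi(t)\ge x,\ \xi(t+h)\ge x')\le2\exp(-x-x'+\rho(h)x')$.*

*(c) For $0<h\le1$, $\ \mathbb P_s(\max_{[t,t+h]}\xi\ge x)\le2\exp(-x+4x\sqrt h)$.*

*Proof.* Part (a) follows from (3.2) and Lemma 6. Part (b) follows from (3.1), inclusion–exclusion for $\nu$, and Lemma 7 at level $x'$.

For (c), let $\underline V_h=\min_{r\le h}V_r$. Then
$$\underline V_h\ge1-2h-\beta B_h^*,\qquad\text{where }B_h^*=-\min_{r\le h}B_r\overset d=\sqrt h\,|B_1|.\tag{3.5}$$
So $\mathbb E\underline V_h\ge1-4\sqrt h$. If some family has $\zeta(t)<x\underline V_h$, then $\xi<x$ throughout $[t,t+h]$, by (3.3). Now apply (3.1) and (3.4). ∎

## 4. Proof of Theorem 1

**Proposition 9.** *Let $t_1<\dots<t_n$ lie in $[T,T^2]$, and let $1\le x_1\le\dots\le x_n\le10L$. Suppose that $t_{i+1}-t_i\ge x_i^{-2}$, and put $\Sigma=\sum_ie^{-x_i}$. Then*
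$$\mathbb P_s\big(\xi(t_i)\ge x_i\text{ for some }i\big)\ge c\min(1,\Sigma).$$

*Proof.* Let $Q_i=\{\xi(t_i)\ge x_i\}$ and $N=\sum_i\mathbf 1_{Q_i}$. By Lemma 8(a), $\Sigma/2\le\mathbb E_sN\le2\Sigma$.

Take $i<j$ and put $h=t_j-t_i\ge(j-i)x_j^{-2}$. If $h\ge x_j^3$, then $\rho(h)x_j\le C$, and Lemma 8(b) gives
$$\mathbb P_s(Q_i\cap Q_j)\le Ce^{-x_i-x_j}.$$
If $h<x_j^3$, then $j-i<x_j^5$. Hence $x_j\min(\sqrt h,1)\ge(j-i)^{1/5}$, and Lemma 8(b) gives
$$\mathbb P_s(Q_i\cap Q_j)\le2e^{-x_i}e^{-c(j-i)^{1/5}}.$$
Therefore $\mathbb E_sN^2\le C(\Sigma+\Sigma^2)$. We conclude by the inequality $\mathbb P_s(N>0)\ge(\mathbb E_sN)^2/\mathbb E_sN^2$. ∎

Let $T_k=2^{2^k}$, so that $T_k^2=T_{k+1}$ and $s(T_k)=T_{k-2}$. Suppose that $D_k\in\mathcal F_{T_{k+2}}$ for each $k$. Lévy's conditional Borel–Cantelli lemma, applied to each residue class of $k$ modulo 4, shows that almost surely
$$D_k\text{ occurs infinitely often}\iff\sum_k\mathbb P(D_k\mid\mathcal F_{s(T_k)})=\infty.\tag{4.1}$$
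In the definitions of $D_k$ below, $\xi$ is the process associated with $T=T_k$.

*Proof of Theorem 1.* Write $\lambda_i=\lambda(t_i)$ and $J_i=[t_i,t_i+\lambda_i^{-2}]$. Since $\lambda$ is locally bounded, $t_i\to\infty$. The intervals $J_i$ cover $A$ and have disjoint interiors.

*The integral form.* If $A=[1,\infty)$, then $t_{i+1}=t_i+\lambda_i^{-2}$. The function $g(x)=x^2e^{-x}$ decreases on $[2,\infty)$, so
$$0\le e^{-\lambda_i}-\int_{J_i}g(\lambda(t))\,dt\le g(\lambda_i)-g(\lambda_{i+1}).$$
The right side is summable. Hence the series and the integral converge together.

For general $A$, call $i$ *moderate* if $\lambda_i\le3\log t_i$. Let $\mathcal I_k$ be the set of moderate $i$ with $t_i\in[T_k,T_{k+1})$. For such $i$ we have $\lambda_i\le6\log T_k$.

*Convergent case.* Let $D_k$ be the event that $\max_{J_i}\xi\ge\lambda_i-1$ for some $i\in\mathcal I_k$. By Lemma 8(c), on $G_{T_k}$,
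$$\mathbb P_s(D_k)\le C\sum_{i\in\mathcal I_k}e^{-\lambda_i}.$$
By (4.1) and (2.2), almost surely
$$\max_{t\in J_i}\mathcal E_t\le\lambda_i\tag{4.2}$$
for all large moderate $i$.

Apply this conclusion to $A=[1,\infty)$ and the function $\max(2,2\log t)$. For this choice the integral converges and all large indices are moderate. We obtain $\mathcal E_t\le2\log t$ for all large $t$.

Returning to general $A$ and $\lambda$, this bound gives (4.2) for large non-moderate $i$ as well. Since $\lambda$ is nondecreasing, $\mathcal E_t\le\lambda(t)$ for all large $t\in A$.

*Divergent case.* If $i$ is not moderate, then
$$e^{-\lambda_i}\le C\lambda_i^{-2}t_i^{-2}\le C\int_{J_i}t^{-2}\,dt.$$
So the series still diverges when restricted to moderate indices. Let $D_k$ be the event that $\xi(t_i)\ge\lambda_i+1$ for some $i\in\mathcal I_k$. By Proposition 9, on $G_{T_k}$,
$$\mathbb P_s(D_k)\ge c\min\Big(1,\sum_{i\in\mathcal I_k}e^{-\lambda_i}\Big).$$
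These lower bounds have infinite sum. By (4.1) and (2.2), almost surely $\mathcal E_{t_i}>\lambda_i$ for infinitely many $i$. ∎

## 5. Proof of Theorem 2

The lower bound uses a truncated second moment, as in [3, 1, 9]. We need the following standard barrier estimate. Put
$$\phi_\tau(r)=\big(\min(r,\tau-r)^{1/3}-K\big)_+.$$
If the constant $K$ is large enough, then for $\tau\ge4$ and $B_0=d\in(0,\sqrt\tau]$,
$$c\,d\,\tau^{-3/2}\le\mathbb P\big(B_r>\phi_\tau(r)\ \forall r\le\tau,\ \ B_\tau\in[1,2)\big)\le C\,d\,\tau^{-3/2}.\tag{5.1}$$

Indeed, with $\phi_\tau$ replaced by 0, this follows from (2.1). Given positivity and its endpoint, $B$ is a three-dimensional Bessel bridge, which stochastically dominates the Bessel bridge from 0 to 0. The latter is reversible, and on $[0,\tau/2]$ its law has density at most $2^{3/2}$ with respect to that of a three-dimensional Bessel process $\mathsf R$ started at 0. Since $\mathsf R_r/r^{1/3}\to\infty$ almost surely, we can choose $K$ so that $\mathbb P(\exists r:\mathsf R_r\le r^{1/3}-K)\le2^{-7/2}$. The bridge then stays above $\phi_\tau$ with probability at least $1/2$, which proves (5.1).

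**Proposition 10.** *Let $t_1<\dots<t_n$ lie in $[T,T^2]$, with $t_{i+1}-t_i\ge1$. Let $x_i\in[T^{-5},2]$ and $\Sigma=\sum_ix_i$. Then*
$$\mathbb P_s\Big(\exists i:\min_{[t_i,t_i+1]}\xi<x_i\Big)\le C\Sigma,\qquad\mathbb P_s\big(\exists i:\xi(t_i)<x_i\big)\ge c\min(1,\Sigma).$$

*Proof.* For the upper bound, stop at the first time in $[t_i,t_i+1]$ at which $\xi\le x_i$, and follow the rightmost particle from then on. By the strong Markov property, its displacement up to time $t_i+1$ is nonnegative with probability at least $1/2$. In that case $\xi(t_i+1)\le e^2x_i<8x_i$, as in (3.3). By Lemma 6,
$$\mathbb P_s\Big(\min_{[t_i,t_i+1]}\xi<x_i\Big)\le2\,\mathbb P_s\big(\xi(t_i+1)<8x_i\big)\le32x_i.$$

For the lower bound, put $b_i=b(t_i,x_i)=O(L)$ and $\tau_i=t_i-s$. Let $N_i$ count the particles $v\in\mathcal N_{t_i}$ for which the path
$$r\mapsto Y_v(s+r)+b_i+2,\qquad0\le r\le\tau_i,$$
stays above $\phi_{\tau_i}$ and ends in $[1,2)$. If $N_i>0$, then $\xi(t_i)<x_i$. The starting points $d_u=Y_u(s)+b_i+2$ are at most $\sqrt{\tau_i}$. So (K1) and (5.1) give, up to constant factors,
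$$\mathbb E_sN_i\asymp t_i^{-3/2}\sum_u(d_u)_+e^{-\beta d_u}\asymp t_i^{-3/2}e^{-\beta b_i}\big(Z_s+O(LW_s)\big)\asymp x_i.$$

Consider a particle at time $r\in[s,t_j]$ with $Y+b_j+2=d$. The expected number of its descendants counted by $N_j$ is zero unless $d>\phi_{\tau_j}(r-s)$. In that case, by (K1) and (2.1), it is at most $C(1+d)e^{-\beta d}(1+t_j-r)^{-3/2}$. It is therefore always at most
$$g_j(r)=C\Big(e^{-(t_j-r)^{1/3}}+t_j^{-3/2}e^{-(r-s)^{1/3}}\Big).$$

Let $i\le j$, and let $v$ and $w$ be counted by $N_i$ and $N_j$ respectively. There are three cases: they lie in different families; $w\succeq v$; or their ancestral lines split during $[s,t_i]$. Using the many-to-two formula in the last case, we get
$$\mathbb E_s[N_iN_j]\le\mathbb E_sN_i\,\mathbb E_sN_j+\mathbb E_sN_i\Big(g_j(t_i)+2\int_s^{t_i}g_j(r)\,dr\Big).$$
Since $t_j-t_i\ge j-i$, the sum of the last bracket over $j\ge i$ is bounded by a constant. Thus $\mathbb E_s(\sum_iN_i)^2\le C(\Sigma+\Sigma^2)$, and the second moment inequality finishes the proof. ∎

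*Proof of Theorem 2.* We apply Proposition 10 to the points $t_i\in[T_k,T_{k+1})$ with $T=T_k$, and then use (4.1) and (2.2).

If the series converges, take $x_i=2\max(\gamma(t_i),t_i^{-2})$, which is summable. Almost surely, for all large $i$, we get $\mathcal E_t\ge\gamma(t_i)$ throughout $[t_i,t_i+1]$. These intervals cover $A$, and $\gamma$ is nonincreasing, so the claim follows. Monotonicity is not needed when $A=\{t_1,t_2,\dots\}$.

If the series diverges, discard the indices with $\gamma(t_i)<t_i^{-2}$, whose contribution is finite. For the others take $x_i=\gamma(t_i)/2$. Almost surely, $\mathcal E_{t_i}<\gamma(t_i)$ for infinitely many $i$. ∎

## 6. Proof of Theorem 3

We use two classical devices of extreme value theory: approximation on a grid (Pickands [16]), and counting the last exceedance of each cluster (O'Brien [15]). Put
$$T=\sqrt S,\qquad\Lambda=\log S,\qquad x=x(y)=\Lambda+2\log\Lambda+y.$$
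Fix $\delta\in(0,1]$, and let
$$h=\delta\Lambda^{-2},\qquad t_i=T+ih,\qquad n=\lfloor(S-T)/h\rfloor,\qquad Q_i=\{\xi(t_i)\ge x\}.$$
Then $ne^{-x}\to e^{-y}/\delta$. Write $H_\delta=\theta(\delta)/\delta$.

**Step 1: local structure.** Let $J$ be a fixed finite set of nonnegative integers containing 0, and put $a_J=\beta\,\mathbb E\max_{j\in J}B_{j\delta}$. We claim that, uniformly in $0\le i\le n$,
$$\nu\big(\zeta(t_{i+j})<x\text{ for some }j\in J\big)=x+a_J+o(1).\tag{6.1}$$

Tag the leaders at time $t_i$. By (3.3), $\{\zeta(t_i)<xV_{jh}\}\subset\{\zeta(t_{i+j})<x\}$. By (3.4), the difference of these two sets has $\nu$-measure $x(1-e^{-jh})+o(1)=o(1)$. So the left side of (6.1) equals $x\,\mathbb E\max_{j\in J}V_{jh}+o(1)$.

By Brownian scaling, $(x(V_{jh}-1))_{j\in J}$ has the law of $(x(e^{\beta B_{j\delta}/\Lambda-2jh}-1))_{j\in J}$. The latter converges in $L^1$ to $(\beta B_{j\delta})_{j\in J}$. This proves (6.1).

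In the Poisson system that defines $\theta$, the probability that $(0,\infty)$ is empty at all the times $j\delta$, $j\in J$, is $e^{-a_J}$. By inclusion–exclusion, the probability that it is occupied at each of $\delta,\dots,K\delta$ is
$$\theta_K=\sum_{J:\ 0\in J\subset\{0,\dots,K\}}(-1)^{|J|-1}e^{-a_J}.\tag{6.2}$$
Moreover $\theta_K\downarrow\theta(\delta)$ as $K\to\infty$.

**Step 2: the maximum on the grid.** We show that
$$\mathbb P_s\Big(\max_{0\le i\le n}\xi(t_i)<x(y)\Big)\to\exp(-H_\delta e^{-y}).\tag{6.3}$$
Fix integers $K,k\ge1$, and define
$$I_i=\mathbf 1_{Q_i}\prod_{j=1}^K(1-\mathbf 1_{Q_{i+j}}),\qquad N=\sum_{i=0}^nI_i.$$
Then
$$\mathbb E_s\binom Nk=\sum_{i_1<\dots<i_k}\mathbb E_s[I_{i_1}\cdots I_{i_k}].$$

Let $\Delta=\Lambda^6$. If $|i-j|>\Delta/2$, then $|t_i-t_j|>\delta\Lambda^4/2$, and Lemma 7 gives
$$\nu\big(\zeta(t_i)<x,\ \zeta(t_j)<x\big)=o(1).\tag{6.4}$$
Thus, up to $o(1)$, $\nu$ is additive over groups of indices that are more than $\Delta/2$ apart, provided that the total number of indices is bounded.

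First consider tuples whose gaps all exceed $\Delta$. There are $(1+o(1))n^k/k!$ of them. Expanding the products and using (3.2), (6.4), (6.1) and (6.2), we get
$$\mathbb E_s[I_{i_1}\cdots I_{i_k}]=e^{-kx}\big(\theta_K^k+o(1)\big).$$
Their total contribution tends to $(\theta_Ke^{-y}/\delta)^k/k!$.

Cut any other tuple at its gaps exceeding $\Delta$. This gives $m<k$ clusters, with diameters $d_1,\dots,d_m\le k\Delta$. The product vanishes unless some $d_l>K$, because $I_iI_j=0$ when $0<j-i\le K$. Keep only the events $Q_i$ at the first and last index of each cluster. By (3.1), (6.4) and Lemma 7,
$$\mathbb E_s[I_{i_1}\cdots I_{i_k}]\le C\prod_{l=1}^m\exp\Big(-x-cx\min\big(1,\sqrt{d_lh}\big)\Big)\le C\prod_{l=1}^m\exp\big(-x-cd_l^{1/6}\big).$$
Here the constants may depend on $k,\delta,y$, but not on $K$. For given cluster sizes and diameters, there are at most $\prod_l(n+1)(1+d_l)^k$ tuples. Since $ne^{-x}$ is bounded, these tuples contribute at most $C\sum_{d>K}d^ke^{-cd^{1/6}}$ in total. Therefore, for every $k$,
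$$\lim_{K\to\infty}\limsup_{T\to\infty}\Big|\mathbb E_s\binom Nk-\frac{(H_\delta e^{-y})^k}{k!}\Big|=0.$$

The event $\{N=0\}$ differs from the event in (6.3) only if one of $Q_{n+1},\dots,Q_{n+K}$ occurs, and this has probability $o(1)$. By the Bonferroni inequalities, $\mathbb P_s(N=0)$ lies between consecutive partial sums of $\sum_k(-1)^k\mathbb E_s\binom Nk$. Let $T\to\infty$, then $K\to\infty$, and finally let the length of the partial sum tend to infinity. This proves (6.3).

**Step 3: removing the grid.** Fix $\eta>0$, and tag the leaders at time $t_i$. Suppose that $\xi(t_i)<x-\eta$ but $\max_{[t_i,t_{i+1}]}\xi\ge x$. By (3.3), every family then has $\zeta(t_i)\ge x\underline V_h$, and some family also has $\zeta(t_i)<x-\eta$. Summing over the choice of that family and using independence, we bound the probability by
$$\nu\big(x\underline V_h\le\zeta(t_i)<x-\eta\big)\cdot\exp\Big(1-\nu\big(\zeta(t_i)<x\underline V_h\big)\Big).$$
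The 1 in the exponent accounts for the chosen family.

By (3.4) and (3.5), the second factor is at most $Ce^{-x}$, with $C$ absolute. The first factor equals
$$\mathbb E(x-\eta-x\underline V_h)_++o(1)\le\mathbb E\big(\beta\sqrt\delta\,|B_1|-\eta\big)_++o(1).$$
Summed over $i\le n$, these probabilities total at most $r(\delta)+o(1)$, where
$$r(\delta)=Ce^{-y}\delta^{-1}\,\mathbb E\big(\beta\sqrt\delta\,|B_1|-\eta\big)_+\longrightarrow0\quad\text{as }\delta\downarrow0.$$

Let $F_T(y)=\mathbb P_s(\max_{[T,S]}\xi<x(y))$. By (6.3), for all $\delta,\delta'\in(0,1]$,
$$\exp(-H_\delta e^{\eta-y})-r(\delta)-o(1)\le F_T(y)\le\exp(-H_{\delta'}e^{-y})+o(1).$$
It follows that $e^\eta\liminf_{\delta\downarrow0}H_\delta\ge\sup_{\delta'\le1}H_{\delta'}$ for every $\eta>0$. Hence $H=\lim_{\delta\downarrow0}H_\delta$ exists in $[0,\infty]$, and uniformly on $G_T$,
$$F_T(y)\to\exp(-He^{-y}).\tag{6.5}$$

Now use the grid with $\delta=1$. Lemma 8(c) and a union bound give $1-F_T(y)\le Ce^{-y}+o(1)$, with $C$ absolute. Taking $y$ large shows that $H<\infty$. Proposition 9, with all $x_i=x(0)$, gives $1-F_T(0)\ge c$. So $H>0$.

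**Step 4: conclusion.** By Theorem 1, $\limsup_t\mathcal E_t/\log t=1$ almost surely. So $\max_{[1,T]}\mathcal E\le\frac34\Lambda$ for large $S$, and times before $T$ do not affect the limit. Together with (2.2), the same fact shows that $\max_{t\in[T,S]}|\mathcal E_t-\xi(t)|\to0$ almost surely.

Let $f$ be bounded and continuous. Multiply (6.5) by $f(Z_s)$ and take expectations. Since $Z_s\to Z$, $\mathbb P(G_T)\to1$, and the limit in (6.5) is continuous in $y$, we obtain
$$\mathbb E\Big[f(Z);\ \max_{1\le t\le S}\mathcal E_t\le x(y)\Big]\to\mathbb E[f(Z)]\,\exp(-He^{-y}).$$
This proves Theorem 3. ∎
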